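\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem*{itheono}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\Kb}{\overline K}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Ku}{K_v^{\mathrm{ur}}}
\newcommand{\Gd}{\Gamma_{\mathrm{div}}}
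\newcommand{\Gs}{\Gamma_{\mathrm{sat}}}
\newcommand{\hh}{\widehat h}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\title{A height gap over cyclic division fields of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Given a Drinfeld module and a finitely generated module of rational points, we adjoin to the base field one $\p$-power division point for every prime $\p$. We prove that the resulting field has no points of small canonical height besides the obvious ones. This settles, for such cyclic division fields, the analogue for Drinfeld modules of a conjecture of R\'emond on tori and abelian varieties. The rank is arbitrary, and no assumption is made on the reduction or on the endomorphisms.

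\medskip
\noindent\textit{2020 Math. Subj. Classification:} Primary 11G09, 11G50; Secondary 11R58, 11S15.

\section*{Introduction}

Fix a global function field $F$ of characteristic $p$ and a place $\infty$ of $F$, and let $A$ be the ring of functions regular away from $\infty$. We work with a Drinfeld $A$-module $\phi$ of generic characteristic, defined over a finite separable extension $K$ of $F$, and with the canonical height $\hh$ on $\Kb$ introduced by Denis \cite{Den92}. Points of small height are easy to produce. Torsion points have height zero, and the solutions of $\phi_a(x)=y$ have height tending to zero as $\deg a$ grows. We ask whether the fields generated by such points contain any other small points.
\bigskip

Let $\Gamma\subset K$ be a finitely generated $A$-submodule, for the action through $\phi$. Its division hull $\Gd$ is the set of $x\in\Kb$ such that $\phi_a(x)\in\Gamma$ for some $a\ne0$. For a prime $\p$ of $A$, we let $\Gamma_\p\subset\Gd$ be the set of points sent into $\Gamma$ by a power of $\p$. Finally, $\Gs$ denotes the division hull of $\End_{\Kb}(\phi)\cdot\Gamma$. Our main result is the following.

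\begin{itheo}\label{A}
Let $\phi$ be a Drinfeld module of rank $r\ge1$ over $K$ as above, and let $\Gamma\subset K$ be a finitely generated submodule. For every prime $\p$ of $A$, choose a point $\gamma_\p\in\Gamma_\p$, and let $L$ be the field generated over $K$ by all the $\gamma_\p$. There exists $c>0$ such that
\[\hh(x-\gamma)\ge c\qquad\text{for all }x\in L\smallsetminus\Gs\text{ and all }\gamma\in\Gs.\]
\end{itheo}

We call $L$ a \emph{cyclic division field}, because any finite number of the $\gamma_\p$ generate a cyclic module modulo $\Gamma$. For $A=\F_q[t]$ and $y\in K$, one may take one root of $\phi_\pi(X)=y$ for each monic irreducible $\pi$. This is the counterpart of $\Q(2^{1/2},2^{1/3},2^{1/5},\dots)$. For $\Gamma=0$, the theorem gives the Bogomolov property for the field generated by one torsion point of each prime order.

For tori and abelian varieties over a number field $K$, R\'emond \cite[Conjecture 3.4]{Rem17} predicts a height gap on all of $K(\Gs)$ outside $\Gs$. For the trivial group, this is known for $\mathbb G_m$ over $\Q$ by Amoroso and Dvornicich \cite{AD00}, and for elliptic curves over $\Q$ by Habegger \cite{Hab13}. Work in positive rank began with Amoroso \cite{Amo16}. A recent result of Conti, Del Corso, Plessis and Terracini allows finitely many primes:

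\begin{itheono}[\cite{CDPT26}]
Let $\Gamma\subset\overline\Q^\times$ be finitely generated and let $S$ be a finite set of primes. In the field generated by all $n$-th roots of elements of $\Gamma$, for all $n$ with prime factors in $S$, the Weil height of the non-zero elements outside $\Gd$ is bounded below by a positive constant.
\end{itheono}

For Drinfeld modules, David and Pacheco \cite{DP08} proved a height gap over $K^{\mathrm{ab}}$, and Bauch\`ere \cite{Bau15} treated further Galois extensions under complex multiplication. We are not aware of an earlier gap theorem for the division fields of a Drinfeld module when $\Gamma$ has positive rank. The works above exploit a Frobenius element or wild ramification at a fixed place. In Theorem~\ref{A} all primes occur, and Frobenius elements are in general far from central. We use instead the ramification of $K(\gamma_\p)$ at the large prime $\p$ itself.
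\bigskip

Theorem \ref{A} follows from a descent statement at a single prime, with a constant that does not depend on the prime. Write $\hh_\Gamma(x)=\inf\{\hh(x-\gamma):\gamma\in\Gd\}$, and let $K^{(\p)}$ be the field generated over $K$ by the $\Gamma_\q$ for all $\q\neq\p$.

\begin{itheo}\label{B}
Assume that $\End_{\Kb}(\phi)=A$ and that $\Gamma$ is torsion-free. There are $\varepsilon>0$ and a finite set $S$ of primes, depending only on $\phi$, $K$ and $\Gamma$, with the following property. Let $\p\notin S$, let $\gamma\in\Gamma_\p$, and let $E$ be a field with $K\subset E\subset K^{(\p)}$. If $x\in E(\gamma)$ satisfies $\hh_\Gamma(x)<\varepsilon$, then $x-\phi_b(\gamma)\in E$ for some $b\in A$.
\end{itheo}

The conjugates of $x$ define a function on a module $\phi[\p^e]$. A Newton polygon computation (Proposition \ref{ram}) shows that this function is nearly a $\p$-integral polynomial. The central step (Theorem \ref{degree}) is that such a function, if its values have small height, has bounded degree in the sense of finite differences. The proof applies the product formula to a determinant. Its counting of monomials is related to Smolensky's use of Hilbert functions \cite{Smo93}. We then extract a leading form by a majority argument of the kind used in linearity testing \cite{BLR93}, and show that this form is an endomorphism of $\phi$. Subtracting a point of $\Gd$ in order to descend is a device of \cite{AD00, Amo16}.

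We do not obtain a gap on the whole field $K(\Gs)$. Section \ref{noncyclic} explains where cyclicity is needed. Also, the constant in Theorem \ref{A} depends on the orders of the $\gamma_\p$ modulo $\Gamma$ at finitely many exceptional primes.

\paragraph{General notation --}
We regard $\phi_a=aX+\cdots$ as an additive polynomial in $K[X]$. We fix a non-constant $t\in A$ and put $d=\deg_X\phi_t$. For a prime $\p$ of $A$, we write $Q=|A/\p|$ and choose $\pi\in\p\smallsetminus\p^2$.

For a place $v$ of $K$ with residue field $\F_v$, we set $|x|_v=|\F_v|^{-\ord_v x}$. A place $w$ of $\Kb$ is an absolute value extending some $|\cdot|_v$. If a function $g$ of $w$ factors through the places of a finite extension $K'/K$, and has finite support there, we put
\[\int g=\sum_{w\text{ place of }K'}\frac{[K'_w:K_v]}{[K':K]}\,g(w).\]
This is independent of $K'$ and invariant under conjugation over $K$. The product formula reads $\int\log|x|_w=0$ for $x\in\Kb^\times$.

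\emph{Until section \ref{proofA}, we assume that $\End_{\Kb}(\phi)=A$ and that $\Gamma$ is torsion-free.}

\section{Division points of Drinfeld modules}

\subsection{The canonical height}
Put $\lambda_w(x)=\lim_n d^{-n}\log^+|\phi_{t^n}(x)|_w$ and $\hh(x)=\int\lambda_w(x)$. The following properties are standard (see \cite{Den92, Poo95}). The function $\lambda_w$ is non-negative and invariant under translation by torsion points, and
\begin{equation}\label{local}
\lambda_w(x\pm y)\le\max\{\lambda_w(x),\lambda_w(y)\},\quad \lambda_w(\phi_t(x))=d\,\lambda_w(x),\quad \bigl|\log^+|x|_w-\lambda_w(x)\bigr|\le b_w.
\end{equation}
Here $b_w\ge0$ depends only on the place $v$ below $w$. We take $b_w=0$ if $\phi_t$ has $v$-integral coefficients and unit leading coefficient. We set $B=\int b_w$.

\begin{lem}\label{northcott}
If $K'/K$ is finite, then $\hh_\Gamma$ is bounded below on $K'\smallsetminus\Gd$ by a positive constant.
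\end{lem}
\begin{proof}
Let $y_1,\dots,y_l$ generate $\Gamma$ over $\F_p[t]$. Any $\gamma\in\Gd$ satisfies $\phi_a(\gamma)=\sum\phi_{a_i}(y_i)$ with $a,a_i\in\F_p[t]$ and $a\ne0$. After changing $\gamma$ by an element of $\Gamma$, we may assume $\deg a_i<\deg a$. Then $\hh(\gamma)\le\sum\hh(y_i)$ by \eqref{local}. By Northcott's theorem, the set $\{x\in K':\hh_\Gamma(x)<1\}$ is therefore finite modulo $\Gamma$. If $\hh_\Gamma(x)=0$, this set contains every $\phi_{t^i}(x)$. Two of these points are then congruent modulo $\Gamma$, so $x\in\Gd$.
\end{proof}

\subsection{Galois action}
We have $\Gd/\Gamma=\bigoplus_\p\Gamma_\p/\Gamma$. The $A$-linear automorphisms of $\Gamma_\p$ fixing $\Gamma$ pointwise form a group $\mathcal G_\p$. They are the maps $x\mapsto x+u(x)$, where $u\in\Hom_A(\Gamma_\p/\Gamma,\phi[\p^\infty])$ and $1+u$ is invertible on $\phi[\p^\infty]$. We use the following theorem of Pink, which builds on the open image theorem of Pink and R\"utsche \cite{PR09}.

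\begin{theorem}[{\cite[Theorem 1.6]{Pin16}}]
The image of $\Gal(\Ks/K)$ in $\prod_\p\mathcal G_\p$ is open.
\end{theorem}

\begin{definition}
A prime $\p$ is \emph{good} if $Q\ge3$ and the following hold.
\begin{enumerate}[(a)]\setlength{\itemsep}{0em}
\item Each place $v\mid\p$ of $K$ is unramified over $F$, the elements of $\Gamma$ are $v$-integral, and each $\phi_a$ with $a\neq0$ has $v$-integral coefficients and unit leading coefficient.
\item The group $G_\p=\Gal(\Ks/K^{(\p)})$ surjects onto $\mathcal G_\p$.
\end{enumerate}
\end{definition}

An open subgroup of a product contains almost all of the factors, so all but finitely many primes are good. From now on, $\p$ is a good prime.

\begin{lem}\label{orbit}
The group $G_\p$ induces all of $\GL_r(A_\p)$ on $\phi[\p^\infty]$. If $\gamma\in\Gamma_\p$ has annihilator $\p^e$ modulo $\Gamma$, with $e\ge1$, then its $G_\p$-orbit is a subset of $\gamma+\phi[\p^e]$ of density at least $1-1/Q$.
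\end{lem}
\begin{proof}
The $A$-module $\phi[\p^\infty]$ is injective, so $\Gamma_\p/\Gamma=\phi[\p^\infty]\oplus N$ for some $N$. This gives the first claim. Write $\gamma\equiv\zeta_0+\nu$ accordingly. If $\nu$ has annihilator $\p^e$, then every element of $\phi[\p^e]$ is the image of $\nu$ under a homomorphism $N\to\phi[\p^\infty]$, and the orbit is all of $\gamma+\phi[\p^e]$. Otherwise $\zeta_0$ has annihilator $\p^e$, and its $\GL_r(A_\p)$-orbit has density $1-Q^{-r}$ in $\phi[\p^e]$.
\end{proof}

\subsection{Ramification}\label{sec:ram}
Let $w\mid\p$ lie above the place $v$ of $K$, and embed $\Kb$ in $\Kb_v$ accordingly. Let $\m$ be the maximal ideal of the valuation ring of $\Kb_v$, and normalize the valuation by $\ord\pi=1$. Let $\Ku$ be the maximal unramified extension of $K_v$, with valuation ring $\mathcal O^{\mathrm{ur}}$.

All elements of $\Gd$ are integral at $w$. If $a\notin\p$ and $y\in\Gamma$, then $\phi_a(X)-y$ has unit derivative. Hence $K^{(\p)}\subset\Ku$. For $a\notin\p$ and $z\in\m$ we have $\ord\phi_a(z)=\ord z$, so every torsion point in $\m$ is $\p$-primary.

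Let $H$ be the order of vanishing at $0$ of the reduction of $\phi_\pi$. Then $\phi[\p^j]\cap\m$ has $H^j$ elements. For $j=1$ this is a non-zero vector space over $A/\p$, so $H\ge Q\ge3$.

\begin{prop}\label{ram}
Let $\gamma\in\Gamma_\p$ be killed by $\p^e$ modulo $\Gamma$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0em}
\item For $\xi\in\gamma+\phi[\p^e]$, the valuation ring of $\Ku(\xi)$ is $\mathcal O^{\mathrm{ur}}[\xi]$.
\item The sum of $\ord(\xi-\xi')$, over the unordered pairs in $\gamma+\phi[\p^e]$ which are not conjugate over $\Ku$, is at most $|\phi[\p^e]|/(Q-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $y\in\m$, the roots in $\m$ of $\phi_\pi(X)-y$ are described by the lower convex hull of the points $(0,\ord y)$, $(1,1)$ and $(H,0)$. Indeed, the other coefficients of degree less than $H$ have valuation at least $1$. If $\ord y\le1$, there are $H$ roots of valuation $(\ord y)/H$. If $y\in\Ku$ and $\ord y\ge2$, one root lies in $\Ku$, and the other $H-1$ have valuation $1/(H-1)$. Taking $y=0$ shows that $\Ku\cap\m$ has no non-zero torsion.

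Consider one residue class in $\gamma+\phi[\p^e]$. It has $H^e$ elements. Subtracting a suitable element of $\mathcal O^{\mathrm{ur}}$ turns it into a set $Z\subset\m$ with $\phi_{\pi^e}(Z)\subset\Ku$. Define the \emph{level} of $z\in Z$ as the least $j$ such that $\phi_{\pi^j}(z)\in\Ku$.

Suppose that $z$ has level $j\ge1$. Apply the first paragraph successively to $\phi_{\pi^{j-1}}(z),\dots,z$. We find that $\ord z=1/n_z$ and $[\Ku(z):\Ku]\le n_z$, where $n_z$ is $H^j$ or $(H-1)H^{j-1}$. So $z$ is a uniformizer of a totally ramified extension of degree $n_z$. This proves (i).

If $z$ and $z'$ have level at most $j$, then $\phi_{\pi^j}(z-z')$ is a torsion point of $\Ku\cap\m$, hence is zero. So at most $H^j$ points have level at most $j$. Since $(H-1)H^{j-1}>H^j/2$, the points of a given level are all conjugate. If $z$ has level $j$ and $z'$ has smaller level, then $\ord z'>\ord z$, so $\ord(z-z')=1/n_z$. Summing over the $n_z$ conjugates of $z$ gives $1$. The contribution of $Z$ to (ii) is thus at most $\sum_{j=1}^eH^{j-1}\le H^e/(Q-1)$. Pairs in different residue classes contribute nothing.
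\end{proof}

\section{Functions on torsion modules}

In this section and the next, we fix $e\ge1$ and put $V=\phi[\p^e]$ and $D=|V|=p^n$. We write $P_e(X)=\prod_{\zeta\in V}(X-\zeta)$. This polynomial is additive, so its derivative $P_e'$ is a constant.

\subsection{Norms}
A function $g:V\to\Kb$ is given by a unique polynomial of degree less than $D$. If $w\mid\p$, we let $\|g\|_w$ be the largest absolute value of a coefficient of this polynomial. If $w\nmid\p$, we let $\|g\|_w=\max_V|g|_w$.

For $w\mid\p$, the polynomial $P_e$ is monic and integral. So any polynomial whose coefficients have absolute value at most $\rho$ defines a function of norm at most $\rho$. It follows that all these norms are submultiplicative and invariant under translation by $V$. They do not increase under $g\mapsto g\circ\phi_a$, nor under restriction to $\phi[\p^j]$ for $j\le e$.

For $w\mid\p$, the roots of $\phi_{\pi^e}$ outside $V$ are units, so $|P_e'|_w=|\pi|_w^e$. Put $\Tr(g)=\sum_{\zeta\in V}g(\zeta)$. By Lagrange interpolation, $\Tr(g)/P_e'$ is the coefficient of $X^{D-1}$ in $g$. Hence
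\begin{equation}\label{trace}
|\Tr(g)|_w\le|\pi|_w^e\,\|g\|_w\quad\text{if }w\mid\p,\qquad|\Tr(g)|_w\le\|g\|_w\quad\text{if }w\nmid\p.
\end{equation}
Since $p^n=Q^{er}$, the total gain in \eqref{trace} is
\begin{equation}\label{delta}
-\int_{w\mid\p}\log|\pi|_w^e=e\,[K:F]\log Q=(p-1)\,n\mu,\qquad\text{where }\mu=\frac{[K:F]\log p}{r(p-1)}.
\end{equation}

\subsection{Heights of additive functions}
Let $\M$ be the space of additive functions $V\to\Kb$. It has the basis $X,X^p,\dots,X^{p^{n-1}}$. For $m\in\M\smallsetminus\{0\}$, put $h(m)=\int\log\|m\|_w$.

\begin{lem}\label{basis}
Every basis $(m_i)$ of $\M$ satisfies $\sum h(m_i)\ge n\mu$. Some basis satisfies $\sum h(m_i)\le n\mu+1$.
\end{lem}
\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be an $\F_p$-basis of $V$. The basis $(X^{p^i})$ is orthonormal for $w\mid\p$, and the basis dual to $(\zeta_j)$ is orthonormal for $w\nmid\p$. They are related by the Moore determinant $\det(\zeta_j^{p^i})$, whose $(p-1)$-th power is $\pm P_e'$. By the product formula and \eqref{delta}, the line $\bigwedge^n\M$ has height $n\mu$. The first claim is now Hadamard's inequality.

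The second claim is the absolute Minkowski theorem of Roy and Thunder \cite{RT96}. For a twisted height over the algebraic closure of a global function field, it states that the infimum of $\sum h(m_i)$ over all bases equals the height of the top exterior power.
\end{proof}

Let $p^\kappa$ be the cardinality of the constant field of $K$, and put $\mu_0=p^{-r\kappa}\mu$. This constant is independent of $\p$ and $e$.

\begin{prop}\label{lower}
Every non-zero $m\in\M$ satisfies $h(m)\ge\mu_0$.
\end{prop}
\begin{proof}
First let $e=1$. Then $\M=\bigoplus_\iota\M_\iota$, where $\iota$ runs over the embeddings $A/\p\to\Kb$, and
\[\M_\iota=\{m: m\circ\phi_a=\iota(a)\,m\text{ for all }a\in A\}\]
has dimension $r$. An automorphism $\sigma$ of $\Kb/K$ acts by $m\mapsto\sigma\circ m\circ\sigma^{-1}$. It preserves $h$ and sends $\M_\iota$ to $\M_{\sigma\iota}$. The embeddings $\iota$ form at most $\kappa$ orbits.

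Let $\M(\eta)$ be the span of the elements of height at most $\eta$. It is stable under all $\sigma$ and under $m\mapsto m\circ\phi_a$. It is therefore the sum of its intersections with the $\M_\iota$, whose dimensions are constant on orbits. So at most $r\kappa$ different non-zero spaces $\M(\eta)$ occur.

Take $\eta>\max\{0,h(m)\}$. Then $\M(p^i\eta)=\M(p^{i+1}\eta)\ne0$ for some $i<r\kappa$. Since $h(l^p)\le p\,h(l)$ for non-zero $l\in\M$, this subspace of $\M=\Hom(V,\F_p)\otimes\Kb$ is stable under $p$-th powers. It is thus defined over $\F_p$, so it is the annihilator of a proper Galois-stable subgroup of $V$. That subgroup is zero by Lemma \ref{orbit}. Hence $\M(p^i\eta)=\M$, and Lemma \ref{basis} gives $p^i\eta\ge\mu$. This proves the case $e=1$.

In general, let $j$ be minimal such that $m$ does not vanish on $\phi[\p^j]$. Restricting $m$, we may assume $j=e$. Then $m=m'\circ\phi_{\pi^{e-1}}$ for an additive function $m'\neq0$ on $\phi[\p]$, and it suffices to show $\|m\|_w\ge\|m'\|_w$. This is clear for $w\nmid\p$.

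For $w\mid\p$, scale so that $\|m'\|_w=1$, and denote reduction by a bar. If $\|m\|_w<1$, then $\overline P_e$ divides $\overline{m'}\circ\overline\phi_{\pi^{e-1}}$. The roots of $\overline P_e$ have multiplicity $H^e$, and $\overline\phi_{\pi^{e-1}}$ has inseparable degree $H^{e-1}$. So $\overline{m'}$ vanishes to order at least $H$ at each root of $\overline P_1$, and is divisible by $\overline P_1$. This is impossible, as $\overline{m'}$ is non-zero of smaller degree.
\end{proof}

\section{Almost bounded functions}

For a function $f:V\to\Kb$, consider the matrix of multiplication by $f$ in a basis of the space of functions which is orthonormal for $\|\cdot\|_w$. We let $\|f\|_{w,N}$ be the largest absolute value of its $N\times N$ minors.

\begin{definition}
The function $f$ is \emph{$\epsilon$-bounded} if there are numbers $\epsilon_w\ge0$ with $\int\epsilon_w\le\epsilon$ such that
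\[\log\|f\|_{w,N}\le N\,b_w+D\,\epsilon_w\qquad\text{for all }w\text{ and all }1\le N\le D.\]
\end{definition}

For $\zeta\in V$, we write $\Delta_\zeta f(X)=f(X+\zeta)-f(X)$.

\subsection{A bound on the degree}
Fix an integer $k_0\ge2$ such that $k_0\,\mu_0\ge B+p$.

\begin{theorem}\label{degree}
Let $f$ be $\epsilon$-bounded. For any $\zeta_1,\dots,\zeta_{k_0}\in V$, the function $\Delta_{\zeta_1}\cdots\Delta_{\zeta_{k_0}}f$ is non-zero at no more than $p^{2k_0}\epsilon D$ points.
\end{theorem}
\begin{proof}
Let $W$ be the subgroup generated by the $\zeta_i$. Choose a basis $m_1,\dots,m_n$ of $\M$ whose heights $h_i$ satisfy $h_1\le\dots\le h_n$ and $\sum h_i\le n\mu+1$. Let $J$ be the set of $j$ such that $m_j|_W$ is not a linear combination of the $m_i|_W$ with $i<j$. Then $|J|=\dim_{\F_p}W\le k_0$. For each $i$ in the complement $I$ of $J$, there is a function
\[l_i=m_i+\sum_{j<i}c_{ij}\,m_j\]
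which vanishes on $W$. The $l_i$ form a basis of the additive functions on $V/W$.

Suppose that $\Delta_{\zeta_1}\cdots\Delta_{\zeta_{k_0}}f$ is non-zero at a point $\xi$ of a coset $C$ of $W$. This value equals $\sum_Cfg$, where $g=\Delta_{-\zeta_1}\cdots\Delta_{-\zeta_{k_0}}\mathbf 1_\xi$. On $C$, the function $g$ is a polynomial of degree at most $(p-1)|J|-k_0$ in affine functions. These are spanned by $1$ and the $m_j$ with $j\in J$, and each $m_j^p$ is again affine. So there is a monomial $m^\beta=\prod_{j\in J}m_j^{\beta_j}$ such that
\begin{equation}\label{beta}
0\le\beta_j\le p-1,\qquad\sum_{j\in J}(p-1-\beta_j)\ge k_0,
\end{equation}
and $\sum_Cf\,m^\beta\ne0$. Fix $\beta$ satisfying \eqref{beta}. Let $\mathcal C$ be the set of cosets $C$ with $\sum_Cf\,m^\beta\ne0$, and put $N=|\mathcal C|$. There are at most $p^{k_0}$ choices of $\beta$, and each coset has at most $p^{k_0}$ points. It therefore suffices to prove $N\le\epsilon D$, and we may assume $N\ge1$.

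The $l_i$ separate the cosets, so their monomials span the functions on $\mathcal C$. Fix a monomial order compatible with the degree. Let $\mathcal A$ be the set of exponents $\alpha$ such that $l^\alpha|_{\mathcal C}$ is not a combination of smaller monomials. Then $(l^\alpha)_{\alpha\in\mathcal A}$ is a basis of the functions on $\mathcal C$, and $\mathcal A$ is stable under decreasing an exponent. Each $l_i^p$ is a linear combination of the $l_j$, so $\alpha_i\le p-1$ on $\mathcal A$. Thus $\mathcal A$ meets each line parallel to the $i$-th axis in an initial segment of $\{0,\dots,p-1\}$, and
\begin{equation}\label{mean}
\sum_{\alpha\in\mathcal A}\alpha_i\le\frac{p-1}2\,N\qquad(i\in I).
\end{equation}

The bilinear form $(g,g')\mapsto\Tr(f\,m^\beta g\,g')$ on functions on $V/W$ is diagonal, and its non-zero entries correspond to $\mathcal C$. Hence
\[\det\bigl(\Tr(f\,m^\beta\,l^\alpha\,l^{\alpha'})\bigr)_{\alpha,\alpha'\in\mathcal A}\ne0.\]
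Give the formal monomial $\prod m_i^{a_i}$ the weight $\sum a_ih_i$. Because the $h_i$ increase, $l^\alpha$ is a combination of such monomials of weight at most $\sum\alpha_ih_i$. Expand the determinant by multilinearity in its rows and columns. We obtain monomials $u_\alpha,u'_\alpha$ in the $m_i$, each of weight at most $\sum\alpha_ih_i$, such that
\[\Theta=\det\bigl(\Tr(f\,u_\alpha\cdot m^\beta u'_{\alpha'})\bigr)_{\alpha,\alpha'\in\mathcal A}\ne0.\]

At each place $w$, if $\|\Tr\|_w$ denotes the operator norm, we have
\[|\Theta|_w\le\|f\|_{w,N}\,\|\Tr\|_w^N\,\prod_{\alpha\in\mathcal A}\|u_\alpha\|_w\,\|m^\beta u'_\alpha\|_w.\]
We apply the product formula to $\Theta$. Submultiplicativity and \eqref{trace}, \eqref{delta}, \eqref{mean} give
\[0\le NB+D\epsilon-N(p-1)n\mu+N\sum_{j\in J}\beta_jh_j+N(p-1)\sum_{i\in I}h_i.\]
By \eqref{beta} and Proposition \ref{lower}, $\sum_J\beta_jh_j\le(p-1)\sum_Jh_j-k_0\mu_0$. Therefore
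\[0\le N\,(B+p-1-k_0\mu_0)+D\epsilon\le D\epsilon-N.\qedhere\]
\end{proof}

\subsection{Leading forms}
We say that an identity holds \emph{almost everywhere} on $V$ if it fails at no more than $D/8$ points. A function has \emph{approximate degree at most $k$} if each of its $(k+1)$-fold differences vanishes almost everywhere.

\begin{lem}\label{majority}
Let $f$ have approximate degree at most $k$, where $k\ge0$. Then each $\Delta_{\zeta_1}\cdots\Delta_{\zeta_k}f$ is almost everywhere equal to a constant $T(\zeta_1,\dots,\zeta_k)$. For $k\ge1$, the map $T$ is symmetric and additive in each variable, and $\Delta_{\zeta_2}\cdots\Delta_{\zeta_k}f-T(\cdot,\zeta_2,\dots,\zeta_k)$ is almost everywhere constant.
\end{lem}
\begin{proof}
Suppose that every $\Delta_\zeta g$ vanishes almost everywhere. Then $g(\xi)\neq g(\xi')$ for at most $D^2/8$ ordered pairs. For a suitable $\xi$, we thus have $g=g(\xi)$ almost everywhere. This gives the existence of $T$, which is clearly symmetric. Additivity follows by evaluating $\Delta_{\zeta+\zeta'}g(X)=\Delta_\zeta g(X)+\Delta_{\zeta'}g(X+\zeta)$ outside three exceptional sets. For the last claim, apply the first observation to $g=\Delta_{\zeta_2}\cdots\Delta_{\zeta_k}f-T(\cdot,\zeta_2,\dots,\zeta_k)$.
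\end{proof}

We call $T$ the \emph{leading form} of $f$ in degree $k$. If $k\ge1$ and $T=0$, then $f$ has approximate degree at most $k-1$.

\begin{lem}\label{normT}
Let $f$ be $\epsilon$-bounded and of approximate degree at most $k$, where $k\ge1$. Then $m=T(\cdot,\zeta_2,\dots,\zeta_k)$ satisfies $\log\|m\|_w\le b_w+2^{k+2}\epsilon_w$ at every place.
\end{lem}
\begin{proof}
Put $\rho=\exp(b_w+2^{k+2}\epsilon_w)$ and $N=\lfloor D/2^{k+2}\rfloor$. Let $s_1\ge\dots\ge s_D$ be the absolute values of the elementary divisors of multiplication by $f$ at $w$. Then $s_{N+1}^{N+1}\le\|f\|_{w,N+1}\le\rho^{N+1}$. So multiplication by $f$ is the sum of an operator of norm at most $\rho$ and an operator of rank at most $N$. The same holds for the translates of $f$.

By Lemma \ref{majority}, there is a constant $c$ such that $m+c$ is almost everywhere a signed sum of $2^{k-1}$ translates of $f$. Multiplication by $m+c$ is thus the sum of an operator of norm at most $\rho$ and an operator of rank at most $2^{k-1}N+D/8\le D/4$.

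Suppose that $\|m+c\|_w>\rho$, and scale $m+c$ to have norm $1$. The reduction of the multiplication operator then has rank at most $D/4$. But its kernel has dimension at most $D/p$. Indeed, for $w\mid\p$ it is multiplication modulo $\overline P_e$ by a non-zero polynomial of degree at most $D/p$. For $w\nmid\p$ it is multiplication by a non-zero affine function on $V$. This contradiction gives $\|m\|_w\le\|m+c\|_w\le\rho$.
\end{proof}

\section{Height gaps}

We now combine the previous sections to prove Theorems \ref{B} and \ref{A}.

\subsection{The function attached to a point}\label{sec:f}
Let $K\subset E\subset K^{(\p)}$. Let $\gamma\in\Gamma_\p$ have annihilator $\p^e$ modulo $\Gamma$, with $e\ge1$, and put $V=\phi[\p^e]$. Let $O$ be the set of $\zeta\in V$ such that $\gamma+\zeta$ is conjugate to $\gamma$ over $E$. By Lemma \ref{orbit}, $|O|\ge(1-1/Q)D$.

Let $x\in E(\gamma)$ and $\gamma'\in\Gd$. For $\zeta\in O$, let $x_\zeta$ be the image of $x$ under the $E$-embedding which sends $\gamma$ to $\gamma+\zeta$. We define
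\[f(\zeta)=x_\zeta-\gamma'\quad\text{for }\zeta\in O,\qquad f(\zeta)=0\quad\text{for }\zeta\in V\smallsetminus O.\]

\begin{prop}\label{bounded}
The function $f$ is $\epsilon$-bounded for $\epsilon=\hh(x-\gamma')+[K:F]\frac{\log Q}{Q-1}$. One may take
\[\epsilon_w=\frac1D\sum_{\zeta\in V}\lambda_w(f(\zeta))+\begin{cases}-\log|\pi|_w/(Q-1)&\text{if }w\mid\p,\\0&\text{if }w\nmid\p.\end{cases}\]
\end{prop}
\begin{proof}
For $\zeta\in O$, the value $f(\zeta)$ is the sum of a conjugate of $x-\gamma'$ and a torsion point. So $\int\epsilon_w\le\epsilon$. If $w\nmid\p$, multiplication by $f$ is diagonal in an orthonormal basis, and the required bound follows from \eqref{local}.

Let $w\mid\p$, and extend scalars to $\Kb_v$. Let $\mathcal B$ be the unit ball, which consists of the functions given by integral polynomials. Partition $V$ into classes according to the conjugacy class of $\gamma+\zeta$ over $\Ku$. Since $E\subset\Ku$, the set $O$ is a union of classes. Let $\widetilde{\mathcal B}\supset\mathcal B$ be the ring of functions given by an integral polynomial on each class.

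Put $g(\zeta)=1/x_\zeta$ if $|f(\zeta)|_w>1$, and $g(\zeta)=1$ otherwise. Proposition \ref{ram}(i) and the integrality of $\gamma'$ show that $g$ and $gf$ lie in $\widetilde{\mathcal B}$. So the lattice $g^{-1}\widetilde{\mathcal B}$ contains both $\mathcal B$ and $f\mathcal B$. Its elementary divisors relative to $\mathcal B$ have absolute value at least $1$, so their product bounds $\|f\|_{w,N}$ for every $N$. By Vandermonde's formula, this product is
\[\prod_{\zeta\in V}\max\{1,|f(\zeta)|_w\}\cdot\prod|\zeta-\zeta'|_w^{-1},\]
where the second product runs over the unordered pairs in different classes. By Proposition \ref{ram}(ii), it is at most $\exp(D\epsilon_w)$.
\end{proof}

\subsection{Relations satisfied by the leading form}
Fix $s\ge1$ with $p^s\mu_0>B+1$, and set
\[C_0=d^{\,p^s},\qquad\epsilon_0=\min\bigl\{p^{-2k_0}/8,\ 2^{-k_0-2}/C_0\bigr\}.\]
The ring $\F_p[Y_0,\dots,Y_k]$ acts on multi-additive maps $V^k\to\Ks$. Here $Y_0$ applies $\phi_t$ to the value, and $Y_j$ applies $\phi_t$ to the $j$-th argument for $j\ge1$.

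\begin{prop}\label{relations}
Let $f$ and $\epsilon$ be as in \S\ref{sec:f}. Assume that $\epsilon\le\epsilon_0$ and $Q\ge2^{k_0+1}$, and that $f$ has approximate degree at most $k$, where $1\le k\le k_0$. Then its leading form $T$ has the following properties.
\begin{enumerate}[(i)]\setlength{\itemsep}{0em}
\item $T(\sigma\zeta_1,\dots,\sigma\zeta_k)=\sigma\,T(\zeta_1,\dots,\zeta_k)$ for all $\sigma\in G_\p$.
\item $T$ is killed by $\prod_{i=0}^{s-1}(Y_0^{p^i}-Y_j)$ for each $j=1,\dots,k$.
\item The values of $T$ are torsion points.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $\xi\mapsto\sigma*\xi=\sigma(\gamma+\xi)-\gamma$ is an affine bijection of $V$ with linear part $\sigma$. It preserves $O$, and $f(\sigma*\xi)=\sigma f(\xi)+\sigma\gamma'-\gamma'$ for $\xi\in O$. Hence
\[\Delta_{\sigma\zeta_1}\cdots\Delta_{\sigma\zeta_k}f(\sigma*\xi)=\sigma\bigl(\Delta_{\zeta_1}\cdots\Delta_{\zeta_k}f(\xi)\bigr),\]
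provided the $2^k$ points involved on the right lie in $O$. This condition excludes at most $2^kD/Q\le D/2$ values of $\xi$. After excluding at most $D/4$ more, both differences equal the corresponding values of $T$.

(ii) By symmetry we may take $j=1$. Fix $\zeta_2,\dots,\zeta_k$, and let $m$ be the additive polynomial of degree less than $D$ representing $T(\cdot,\zeta_2,\dots,\zeta_k)$. Define polynomials, without reducing modulo $P_e$, by
\[m^{(0)}=m,\qquad m^{(i+1)}=\phi_{t^{p^i}}\circ m^{(i)}-m^{(i)}\circ\phi_t.\]
If $m^{(i)}=cX^{p^i}+(\text{higher terms})$, the coefficient of $X^{p^i}$ in $m^{(i+1)}$ is $t^{p^i}c-c\,t^{p^i}=0$. By induction, $m^{(s)}$ is divisible by $X^{p^s}$. So $m^{(s)}=\widetilde m^{\,p^s}$ for an additive polynomial $\widetilde m$ over $\Kb$. We claim that
\begin{equation}\label{root}
p^s\log\|\widetilde m\|_w\le b_w+2^{k+2}C_0\,\epsilon_w\qquad\text{for all }w.
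\end{equation}
Note that $m^{(s)}$ is an $\F_p$-linear combination of polynomials $\phi_{t^a}\circ m\circ\phi_{t^b}$ with $a<p^s$.

For $w\mid\p$, we have $b_w=0$, and Lemma \ref{normT} bounds the coefficients of $m$ by $\exp(2^{k+2}\epsilon_w)$. As $\phi_t$ is integral, the coefficients of $m^{(s)}$ are bounded by $\exp(2^{k+2}C_0\epsilon_w)$. The coefficients of $\widetilde m$ are their $p^s$-th roots, which gives \eqref{root}.

For $w\nmid\p$, observe that $\phi_{t^a}\circ f$ is the function attached to $\phi_{t^a}(x)$ and $\phi_{t^a}(\gamma')$. Its leading form is $\phi_{t^a}\circ T$, and Proposition \ref{bounded} holds for it with $d^a\epsilon_w$ in place of $\epsilon_w$. Lemma \ref{normT} gives $\log\|\phi_{t^a}\circ m\|_w\le b_w+2^{k+2}C_0\epsilon_w$. This proves \eqref{root} in this case too.

If $\widetilde m$ were non-zero on $V$, integrating \eqref{root} would give $p^sh(\widetilde m)\le B+1$, contradicting Proposition \ref{lower}. So $m^{(s)}$ vanishes on $V$, which is (ii).

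(iii) Since $\p^e\cap\F_p[t]\ne0$, some non-zero polynomial in $Y_1$ kills $T$. The polynomial in (ii) is monic in $Y_0$, so $\F_p[Y_0,Y_1]\cdot T$ is finite. Hence a non-zero polynomial in $Y_0$ kills $T$.
\end{proof}

\subsection{Descent at one prime}
We prove Theorem \ref{B}. For $2\le k\le k_0$, let $\mathfrak I_k$ be the ideal of $\F_p[Y_0,\dots,Y_k]$ generated by the $k$ polynomials of Proposition \ref{relations}(ii) and by
\begin{equation}\label{homothety}
(Y_1\cdots Y_k-Y_0)(Y_1\cdots Y_k-1).
\end{equation}
At a common zero we have $Y_j=Y_0^{p^{i_j}}$ with $i_j<s$, and $Y_0^{\,a}\in\{Y_0,1\}$ with $a=\sum_jp^{i_j}\ge2$. So there are finitely many common zeros, and $\mathfrak I_k$ contains a non-zero polynomial $R_k(Y_1)$. It depends only on $p$, $k$ and $s$.

Put $\varepsilon=\epsilon_0/2$. Let $S$ be a finite set of primes such that every $\p\notin S$ is good and satisfies
\[Q\ge2^{k_0+1},\qquad[K:F]\frac{\log Q}{Q-1}\le\varepsilon,\qquad t\,(t-1)\prod_{k=2}^{k_0}R_k(t)\notin\p.\]
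Let $\p$, $\gamma$, $E$ and $x$ be as in the theorem. We may assume $\gamma\notin\Gamma$. Choose $\gamma'\in\Gd$ with $\hh(x-\gamma')<\varepsilon$, and form $f$ as in \S\ref{sec:f}. It is $\epsilon_0$-bounded by Proposition \ref{bounded}. By Theorem~\ref{degree}, it has approximate degree at most $k_0-1$.

Suppose that $f$ has approximate degree at most $k$, with $1\le k<k_0$, and let $T$ be its leading form. By Proposition \ref{relations}(iii), we can write $T=T'+T''$, where $T'$ takes $\p$-primary values and $T''$ takes values in the prime-to-$\p$ torsion. Choose $\sigma\in G_\p$ acting as $\phi_t$ on $\phi[\p^\infty]$. It fixes the prime-to-$\p$ torsion, so Proposition \ref{relations}(i) gives
\begin{equation}\label{split}
Y_1\cdots Y_k\,T'=Y_0\,T',\qquad Y_1\cdots Y_k\,T''=T''.
\end{equation}
Thus \eqref{homothety} kills $T$. If $k\ge2$, it follows that $R_k(Y_1)\,T=0$. Since $\phi_{R_k(t)}$ is a bijection of $V$, we get $T=0$. By descending induction, $f$ has approximate degree at most $1$.

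Now let $k=1$. Since $t-1\notin\p$, \eqref{split} gives $T''=0$. So $T:V\to\phi[\p^\infty]$ is an additive map commuting with $\GL_r(A_\p)$. This group generates the matrix ring over $A_\p$ additively. Hence $T$ is $A$-linear, maps $V$ to itself and is a scalar: $T=\phi_b|_V$ for some $b\in A$. By Lemma~\ref{majority}, $f-\phi_b$ is almost everywhere constant.

The conjugates over $E$ of $x'=x-\phi_b(\gamma)$ are the elements
\[f(\zeta)-\phi_b(\zeta)+\gamma'-\phi_b(\gamma)\qquad(\zeta\in O),\]
and each conjugate occurs equally often in this list. One of them occurs at least $|O|-D/8>|O|/2$ times, so it is the only one. As $x'$ is separable over $E$, it lies in $E$.\qed

\subsection{The gap over a cyclic division field}\label{proofA}
We prove Theorem \ref{A}, first when $\End_{\Kb}(\phi)=A$ and $\Gamma$ is torsion-free. Then $\Gs=\Gd$. Let $K_S$ be the finite extension of $K$ generated by the $\gamma_\p$ with $\p\in S$.

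Let $x\in L\smallsetminus\Gd$ satisfy $\hh_\Gamma(x)<\varepsilon$. It lies in the field generated over $K_S$ by finitely many $\gamma_\p$ with $\p\notin S$. Theorem \ref{B} removes these one at a time. Each step changes $x$ by an element of $\Gd$, so it leaves $\hh_\Gamma(x)$ unchanged. We end with a point of $K_S\smallsetminus\Gd$, and Lemma \ref{northcott} applies. The resulting constant depends on the $\gamma_\p$ only through $K_S$. In particular, the gap persists if one adjoins an infinite compatible system of $\p$-power division points at each $\p\notin S$.

In general, there is an isogeny $u$ from $\phi$ to the restriction of a Drinfeld $A'$-module $\phi'$ with $\End_{\Kb}(\phi')=A'$, where $A'$ is the normalization of $\End_{\Kb}(\phi)$ (see \cite[Proposition 4.3]{Pin16}). Composing $u$ with a suitable non-zero element of $A$, we may assume that $\Gamma'=A'\cdot u(\Gamma)$ is torsion-free. Choose an isogeny $u'$ with $u'\circ u=\phi_a$ and $a\neq0$. All of this is defined over a finite separable extension $K'/K$. We enlarge $K'$ to contain the $\gamma_\p$ with $\p\mid a$.

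Modulo $\Gamma'$, each $u(\gamma_\p)$ is a sum of points $\gamma'_{\mathfrak P}\in\Gamma'_{\mathfrak P}$, one for each prime $\mathfrak P\mid\p$ of $A'$. If $\p\nmid a$, then $\gamma_\p\in\Gamma+A\cdot u'(u(\gamma_\p))$. So $L$ and $u(L)$ lie in the field generated over $K'$ by the $\gamma'_{\mathfrak P}$. Moreover $\Gs=u^{-1}(\Gamma'_{\mathrm{div}})$, and the canonical height of $\phi'$ composed with $u$ is a positive multiple of $\hh$. The case already proved, applied to $\phi'$ and $\Gamma'$, gives the theorem.\qed

\subsection{Non-cyclic division fields}\label{noncyclic}
The proof of Theorem \ref{degree} rests on an exact balance between the height of the additive functions and the divisibility \eqref{trace} of the trace. Proposition \ref{ram}(ii) transfers this divisibility to the integers of $E(\gamma)$, at a cost of order $(\log Q)/Q$.

This transfer fails for two independent points at the same prime. Take the Carlitz module over $\F_q(t)$, a non-zero $\zeta\in\phi[\p]$ and a root $\gamma$ of $\phi_\pi(X)=y$ with $y\in A$. The pair $(\zeta,\gamma)$ varies in a torsor under $\phi[\p]^2$, so the balance would require a different of valuation close to $2$. By the proof of Proposition \ref{ram}, $\Ku(\gamma)$ is either tame, or of degree $Q$ with different of valuation $1$. Adjoining $\zeta$ is a tame extension. The different of $\Ku(\zeta,\gamma)$ therefore has valuation less than $1+1/Q$. The cost becomes of order $\log Q$, and our argument gives no gap for such fields.

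\end{document}
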